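# Sharp restricted isometry bounds for block diagonal random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the theorem of Koep, Behboodi and Mathar on the group restricted isometry property of block diagonal matrices with independent subgaussian blocks. For every basis and every group partition, the new bound saves at least a factor of order log² s, where s is the number of active groups. We prove a matching lower bound in a wide range of parameters. For maximally incoherent bases, L blocks with at least C log L rows each need no more measurements, up to a constant, than a dense Gaussian matrix. The results are new even for ordinary sparsity.

## 1. Results

### 1.1 Setting

Let $D=dL$, let $\Psi\in\mathbb C^{D\times D}$ be unitary, and let $I_1,\dots,I_G$ partition $[D]$ into groups of size at most $g$. Let
$$A=\operatorname{diag}(\Phi_1,\dots,\Phi_L),\qquad \Phi_l\in\mathbb R^{m\times d}.$$
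The total number of measurements is $M=mL$.

We assume that the rows $\xi_{li}$ of the blocks are independent, centered and isotropic, with $\|\langle \xi_{li},v\rangle\|_{\psi_2}\le\tau|v|$ for all $v$. This includes blocks with independent, centered, unit-variance subgaussian entries. Throughout, $|\cdot|$ is the Euclidean norm, and $\lesssim$ hides a constant depending at most on $\tau$.

For $1\le s\le G$, the group restricted isometry constant is
$$\delta_s=\sup\Big\{\big|\tfrac1m|A\Psi x|^2-1\big| : x\in\mathbb C^D,\ |x|=1,\ x\text{ is supported on at most }s\text{ groups}\Big\}.$$

### 1.2 Previous results

Let $\psi_j$ be the rows of $\Psi$, and put $\mu=\min\{1,\sqrt d\max_{j,i}|(\psi_j)_{I_i}|\}$. The main theorem of Koep, Behboodi and Mathar [KBM] gives $\delta_s\le\delta$ with probability at least $1-\eta$ when
$$m\gtrsim\delta^{-2}\Big[s\mu^2\log D\,\log^2 s\,\big(\log G+g\log(s/\mu)\big)+\log(1/\eta)\Big].\tag{1}$$
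For $g=1$, this is the earlier bound $m\gtrsim\delta^{-2}s\mu^2\log^2s\log^2D$ of Eftekhari, Yap, Rozell and Wakin [EYRW]. Both proofs use the chaos inequality of Krahmer, Mendelson and Rauhut [KMR].

To my knowledge these are still the best bounds for this model. Later work treats other entry distributions [CDD, DDW] or the embedding of a single subspace [SDR].

There has been recent progress on a related model, random row sampling of a flat unitary matrix. Burstein, Iosevich and Krause [BIK] improved the Haviv–Regev bound [HR] to $C_\delta\, s\log(2s)\log(2eD/s)$ rows. This matches the lower bound of [BLLMR] for Walsh matrices in its range of validity. Row sampling therefore cannot in general reach the Gaussian rate. We show that block diagonal matrices can.

### 1.3 New results

Let $\Psi_{li}$ be the submatrix of $\Psi$ with rows in the $l$-th block and columns in $I_i$. Define
$$\kappa=\max_{l,i}\|\Psi_{li}\|_{\rm op},\qquad \kappa_F=\max_{l,i}\|\Psi_{li}\|_F,\qquad \sigma=s\kappa^2,$$
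and
$$\boxed{K_s=s\kappa_F^2+\sigma\log\frac{eG}{s}+\sigma\log\Big(1+\frac1\sigma\Big)\log(eL).}$$
The last term is always at most $\log(eL)$.

**Theorem 1.** There is $C=C(\tau)$ such that, for $\delta\in(0,1]$ and $\eta\in(0,\frac12]$, the condition
$$m\ge C\delta^{-2}\big[K_s+\min(1,\sigma)\log(1/\eta)\big]\tag{2}$$
implies $\delta_s\le\delta$ with probability at least $1-\eta$.

To compare (2) with (1), note that $\kappa\le\min(1,\kappa_F)\le\mu$ and $\kappa_F^2\le g\kappa^2$. Unitarity also gives $\kappa^{-2}\le\min(L,G)$. Hence
$$K_s\lesssim s\mu^2\big(g+\log(eG/s)\log(eL)\big).$$
Even this crude estimate saves a factor $\log^2s$ in the main term of (1), and it removes every logarithm that multiplies $g$.

The gain can be much larger. The distributed sensing model of [KBM] has $\Psi=\operatorname{diag}(\tilde\Psi,\dots,\tilde\Psi)$ and $I_i=\{i,d+i,\dots,(L-1)d+i\}$. As the authors point out, (1) then requires more than $sL$ rows per block. Here $\kappa=\kappa_F=1$, so $K_s\lesssim s\log(ed/s)+\log(eL)$.

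**Theorem 2 (optimality).** There is an absolute constant $c>0$ with the following property. Let $P$ be a power of two, let $L$ be a multiple of $P$, and let $G=qP$, where $q\ge2$ is an integer. Let $g_0\ge1$ be an integer. Then there are an orthogonal $\Psi$ and a partition into $G$ groups, with $\kappa^2=1/P$ and $\kappa_F^2=g_0/P$, such that for standard Gaussian blocks
$$\mathbb P\Big(\delta_s\ge c\min\big\{1,\sqrt{K_s/m}\big\}\Big)\ge c$$
for all $m\ge1$ and all $2\le s\le G$ with $s\ge\min(\kappa^{-2},\sqrt L)$.

If $P=L$, $g_0=1$ and $q$ is a power of two, one may take the Walsh–Hadamard basis with singleton groups.

Up to constant factors, these examples cover all possible values of $(L,G,\kappa,\kappa_F)$. So in the stated range of $s$, and for $\delta,\eta<c$, the requirement $m\gtrsim\delta^{-2}K_s$ cannot be weakened.

The smallest possible value of $\kappa^2$ is $1/L$. For $g=1$, it is attained by every basis with entries of modulus $D^{-1/2}$, such as the Fourier and Walsh bases. The Fourier basis also attains it whenever each group lies in one residue class modulo $L$.

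**Corollary 3.** Suppose that $\kappa^2=1/L$.

(a) If $m\gtrsim\delta^{-2}\log(eL/\eta)$, then $\delta_s\le\delta$ with probability at least $1-\eta$ as soon as
$$M\gtrsim\delta^{-2}s\big(g+\log(eG/s)\big).$$

(b) For every $m\ge1$ and $s\ge16$, it suffices that
$$M\ge C(\tau,\delta,\eta)\,s\big(g+\log(eG/s)+\log s\,\log\log s\big).$$
The term $s\log s\log\log s$ is necessary for Gaussian blocks with $m=1$, $d\ge2$, $g=1$, the Walsh basis, and small $\delta,\eta$.

The rate in (a) is that of a dense Gaussian matrix. For equal group sizes and $s$ above a constant, no matrix permits stable recovery with fewer than order $s(g+\log(eG/s))$ rows [DU]. For ordinary sparsity, (a) replaces $s\log^2s\log^2D$ by $s\log(eD/s)$.

### 1.4 Method

We replace the chaos inequality by a deviation inequality based on a convex potential (Theorem 4). The potential is used twice.

First, it pays for a multiscale approximation of every vector (Lemma 5). The idea of running one mirror descent through all scales and charging every correction to one potential comes from [BIK]. In our setting a correction is a vector in $\mathbb R^d$, which is too expensive to record. We add Gaussian noise to each correction and measure its cost by relative entropy, which does not depend on $d$.

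Second, the potential controls Gaussian sums whose coefficients are revealed scale by scale, without losing a factor for the number of scales (Lemma 6).

The lower bound adapts the subspace examples of [BLLMR].

## 2. Standard tools

For a finite pseudometric space $(S,d)$ and $\alpha\in\{1,2\}$, let
$$\gamma_\alpha(S,d)=\inf\max_{x\in S}\sum_{n\ge0}2^{n/\alpha}d(x,S_n).$$
The infimum is over subsets $S_n\subset S$ with $|S_0|=1$ and $|S_n|\le2^{2^n}$. The letter $h$ denotes a standard Gaussian vector. Besides Bernstein's inequality, we use the following facts.

**(F1)** *Talagrand's transportation inequality in dual form* [T1, BG]. For Lipschitz $f$,
$$\mathbb E\exp\Big(\inf_w\big\{f(w)+\tfrac12|w-h|^2\big\}\Big)\le\exp\big(\mathbb Ef(h)\big).$$

**(F2)** *The majorizing measure theorem* [T2]. For a finite subset $S$ of Euclidean space, $\gamma_2(S,|\cdot|)\lesssim\mathbb E\max_{v\in S}\langle v,h\rangle$.

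**(F3)** *Chaining with mixed tails* [D, Theorem 3.5]. Suppose that, for all $x,x'\in S$ and $v\ge0$,
$$\mathbb P\big(|X_x-X_{x'}|>\sqrt v\,d_2(x,x')+v\,d_1(x,x')\big)\le2e^{-v}.$$
Then for fixed $x_0\in S$ and $u\ge1$, with probability at least $1-e^{-u}$,
$$\max_x|X_x-X_{x_0}|\lesssim\gamma_2(S,d_2)+\gamma_1(S,d_1)+\sqrt u\operatorname{diam}(S,d_2)+u\operatorname{diam}(S,d_1).$$

**(F4)** *Smoothness of $L_p$* [BCL]. For $p\ge2$,
$$\|f+f'\|_p^2+\|f-f'\|_p^2\le2\|f\|_p^2+2(p-1)\|f'\|_p^2.$$
This also holds in $\ell_p(\ell_2)$, which embeds isometrically in $L_p$.

**(F5)** *Sudakov minoration for random signs* [T2, Chapter 6]. Suppose that $v^1,\dots,v^N$ have pairwise Euclidean distances at least $a$ and coordinates bounded in absolute value by $b$. For a vector $\varepsilon$ of independent random signs,
$$\mathbb E\max_j\langle v^j,\varepsilon\rangle\gtrsim\min\{a\sqrt{\log N},\,a^2/b\}.$$

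## 3. A deviation inequality

Write $\mathcal H=H_1\oplus\dots\oplus H_L$ with $H_l=\mathbb R^d$. For $x\in\mathcal H$, let $x_l$ be its $l$-th block and let $\|x\|_\infty=\max_l|x_l|$. Put $\Lambda=\log(eL)$.

A **$K$-potential** for a set $T\subset\mathcal H$ is a convex Lipschitz function $U:\mathcal H\to\mathbb R$ such that, for all $z\in\mathcal H$ and all $l$:

- **(U1)** $U(0)\le K$, and $U(z)\ge\langle z,x\rangle$ for every $x\in T$.
- **(U2)** $\mathbb EU(z+ah)\le U(z)+a^2$ for $a\in\mathbb R$ and $h$ standard Gaussian in $H_l$.
- **(U3)** $U(z+v)+U(z-v)\le2U(z)+|v|^2/\Lambda$ for $v\in H_l$.

**Theorem 4.** Let $T\ni0$ have a $K$-potential. Suppose that $|x|\le1$ and $\|x\|_\infty\le\rho$ on $T$, where $0<\rho\le\sqrt K$. For $u\ge1$, put $t=\sqrt{(K+\rho^2u)/m}$. Then, with probability at least $1-2e^{-u}$,
$$\sup_{x\in T}\Big|\tfrac1m|Ax|^2-|x|^2\Big|\lesssim t+t^2.$$

By separability and monotone convergence, we may assume that $T$ is finite. Put $\epsilon_k=2^{-k}\rho$ for $k\ge0$.

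### 3.1 Codes

A *code* on a finite set $\Theta$ assigns to each $\theta\in\Theta$ an infinite word and lengths $\ell_1(\theta),\ell_2(\theta),\ldots\ge0$. Call the first $k$ letters of a word its *$k$-prefix*. We require two properties:

- The length $\ell_k(\theta)$ depends only on the $k$-prefix of $\theta$.
- For each $(k-1)$-prefix, the sum of $e^{-\ell_k}$ over the distinct $k$-prefixes extending it is at most $1$.

The *cost* of the code is $\max_\theta\sum_{k\ge1}\epsilon_k^2\ell_k(\theta)$.

Put $\bar\ell_k=k+\ell_1+\dots+\ell_k$ and $\bar\ell_0=0$. If the cost is $\lesssim K$, then
$$\sum_{k\ge1}\ \sum_{k\text{-prefixes}}e^{-\bar\ell_k}\le\sum_{k\ge1}e^{-k}\le1,
\qquad
\sum_{k\ge1}\epsilon_k^2\bar\ell_k(\theta)=\frac43\sum_{k\ge1}\epsilon_k^2\big(1+\ell_k(\theta)\big)\lesssim K.\tag{3}$$

### 3.2 Multiscale approximation

**Lemma 5.** There are maps $\pi_k:T\to T$, $k\ge1$, with $\|x-\pi_kx\|_\infty\le\epsilon_k$, such that the words $(\pi_1x,\pi_2x,\dots)$, with suitable lengths, form a code of cost $\lesssim K$.

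*Proof.* By (U3), all partial derivatives of the convex function $U$ exist. Hence $U$ is continuously differentiable. Combining (U3) with $U(z-v)\ge U(z)-\langle\nabla U(z),v\rangle$ gives
$$U(z+v)\le U(z)+\langle\nabla U(z),v\rangle+|v|^2/\Lambda\qquad(v\in H_l).\tag{4}$$

Consider a process with state $z\in\mathcal H$, initially $0$, which runs through stages $k=1,2,\dots$. Each step either ends the current stage or makes an *update*. An update selects a block $l$ and adds a vector of $H_l$ to $z$. The state is kept between stages. Let $Y_k$ be the value of $\nabla U(z)$ when stage $k$ ends.

Put $\nu_k=\epsilon_k\sqrt\Lambda/8$. We define a reference law $\mathbb Q$ for this process, and a law $\mathbb P_x$ for each $x\in T$, by describing one step in stage $k$. In each update, $h$ is a fresh standard Gaussian vector in the selected block.

- Under $\mathbb Q$, end the stage with probability $1/2$. Otherwise select $l$ uniformly and add $\nu_kh$.
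- Under $\mathbb P_x$, end the stage if $\|x-\nabla U(z)\|_\infty\le\epsilon_k/2$. Otherwise select the first $l$ with $|(x-\nabla U(z))_l|>\epsilon_k/2$ and add $v+\nu_kh$. Here $v\in H_l$ has length $\epsilon_k\Lambda/4$ and the direction of $(x-\nabla U(z))_l$.

*The number of updates.* By (U1), the quantity $U(z)-\langle z,x\rangle$ is nonnegative and is initially at most $K$. By (U2) and (4), an update in stage $k$ under $\mathbb P_x$ changes it, in conditional expectation, by at most
$$\langle\nabla U(z)-x,v\rangle+\frac{|v|^2}{\Lambda}+\nu_k^2
\le\Big(-\frac18+\frac1{16}+\frac1{64}\Big)\epsilon_k^2\Lambda=-\frac3{64}\epsilon_k^2\Lambda.$$
Let $N_k$ be the number of updates in stage $k$. Summing over the first $n$ steps and letting $n\to\infty$ gives
$$\Lambda\sum_k\epsilon_k^2\,\mathbb E_xN_k\le\tfrac{64}3K.\tag{5}$$
In particular, every stage ends almost surely.

*Relative entropy.* Given the past, a step that ends a stage has relative entropy $\log2$ with respect to $\mathbb Q$. An update has relative entropy
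$$\log(2L)+\frac{|v|^2}{2\nu_k^2}\le3\Lambda.$$
By the chain rule, the relative entropy of $\mathbb P_x$ with respect to $\mathbb Q$, for the process stopped at the end of stage $k$, is at most
$$D_k(x):=\sum_{j\le k}\big(1+3\Lambda\,\mathbb E_xN_j\big).$$
By (5) and geometric summation, $\sum_k\epsilon_k^2D_k(x)\lesssim K$.

The event $\|x-Y_k\|_\infty\le\epsilon_k/2$ has $\mathbb P_x$-probability one. The data processing inequality therefore gives
$$\mathbb Q\big(\|x-Y_k\|_\infty\le\epsilon_k/2\big)\ge e^{-D_k(x)}.\tag{6}$$

*The code.* For integers $k,n\ge1$, choose a maximal subset $\mathcal N_{k,n}$ of $\{x\in T:\lceil D_k(x)\rceil=n\}$ whose pairwise $\|\cdot\|_\infty$-distances exceed $\epsilon_k$. The events in (6) for the points of $\mathcal N_{k,n}$ are disjoint, so $|\mathcal N_{k,n}|\le e^n$.

If $\lceil D_k(x)\rceil=n$, choose $\pi_kx\in\mathcal N_{k,n}$ within distance $\epsilon_k$ of $x$, and put $\ell_k(x)=2n$. The letter $\pi_kx$ determines $n$, and $\sum_{n\ge1}e^ne^{-2n}<1$. So this is a code. Since $\ell_k\le4D_k$, its cost is $\lesssim K$. ∎

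### 3.3 Gaussian sums with coded coefficients

**Lemma 6.** Let $(h_\alpha)$ be a finite family of independent vectors, with $h_\alpha$ standard Gaussian in a block $H_{l(\alpha)}$. Let $\Theta$ be a finite set with a code of cost $\lesssim K$.

To each $\theta\in\Theta$ attach a point $x\in T$ and pairwise disjoint index sets $S_1,S_2,\dots$. For each $\alpha\in\bigcup_kS_k$, also attach a number $a_\alpha$ and a vector $c_\alpha\in H_{l(\alpha)}$. Assume that:

1. $S_k$ and $(a_\alpha,c_\alpha)_{\alpha\in S_k}$ depend only on the $k$-prefix of $\theta$;
2. $|x_{l(\alpha)}-c_\alpha|\le6\epsilon_k$ for $\alpha\in S_k$;
3. $\sum_\alpha a_\alpha^2\le R^2$.

Then
$$\mathbb E\max_{\theta\in\Theta}\sum_k\sum_{\alpha\in S_k}a_\alpha\langle x_{l(\alpha)}-c_\alpha,h_\alpha\rangle\lesssim R\sqrt K.$$

*Proof.* Rescale the coefficients $a_\alpha$ so that $R^2=K$.

Fix $\theta$ and put $z_0=0$. Given $z_{k-1}$, define for $w=(w_\alpha)_{\alpha\in S_k}$, with $w_\alpha\in H_{l(\alpha)}$,
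$$f_k(w)=U\Big(z_{k-1}+\sum_{\alpha\in S_k}a_\alpha w_\alpha\Big)-U(z_{k-1})-\sum_{\alpha\in S_k}\big(a_\alpha\langle c_\alpha,w_\alpha\rangle+a_\alpha^2\big),$$
and
$$Z_k=\min_w\Big\{f_k(w)+\frac{\epsilon_k^2}2\sum_{\alpha\in S_k}|w_\alpha-h_\alpha|^2\Big\}.$$
By strong convexity, the minimizer is unique and depends continuously on $z_{k-1}$ and the $h_\alpha$. From now on $w_\alpha$ denotes this minimizer. Set $z_k=z_{k-1}+\sum_{\alpha\in S_k}a_\alpha w_\alpha$.

The sets $S_j$ are disjoint, so $z_{k-1}$ is independent of $(h_\alpha)_{\alpha\in S_k}$. Applying (U2) once for each $\alpha\in S_k$ gives
$$\mathbb E\big[f_k\big((h_\alpha)_{\alpha\in S_k}\big)\,\big|\,z_{k-1}\big]\le0.$$
Applying (F1) conditionally to $f_k/\epsilon_k^2$, we obtain $\mathbb E\exp(Z_k/\epsilon_k^2)\le1$.

By assumption 1, the random variable $Z_k$ depends on $\theta$ only through its $k$-prefix. By (3), the variable
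$$W=\sum_{k\ge1}\ \sum_{k\text{-prefixes}}\exp\big(Z_k/\epsilon_k^2-\bar\ell_k\big)$$
satisfies $\mathbb EW\le1$. For all $\theta$ and $k$ we have $Z_k\le\epsilon_k^2(\bar\ell_k+\log W)\le\epsilon_k^2(\bar\ell_k+W)$. Using (3) again,
$$\mathbb E\max_\theta\sum_kZ_k\lesssim K.\tag{7}$$

Choose $n$ so that $S_k$ is empty for $k>n$. In the sum $\sum_kZ_k$, the values of $U$ telescope. By (U1),
$$U(z_n)-U(0)\ge\langle z_n,x\rangle-K=\sum_\alpha a_\alpha\langle x_{l(\alpha)},w_\alpha\rangle-K.$$
Together with $\sum_\alpha a_\alpha^2\le K$, this gives
$$\sum_k\sum_{\alpha\in S_k}\Big(a_\alpha\langle x_{l(\alpha)}-c_\alpha,w_\alpha\rangle+\frac{\epsilon_k^2}2|w_\alpha-h_\alpha|^2\Big)\le2K+\sum_kZ_k.$$
By assumption 2, for $\alpha\in S_k$,
$$a_\alpha\langle x_{l(\alpha)}-c_\alpha,h_\alpha-w_\alpha\rangle\le18a_\alpha^2+\frac{\epsilon_k^2}2|w_\alpha-h_\alpha|^2.$$
So the sum in the statement is at most $20K+\sum_kZ_k$. Now apply (7). ∎

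### 3.4 Proof of Theorem 4

Take the code from Lemma 5. Let $J\ge0$ be the least integer with $m4^{-J}\le K$. Then
$$2^{-J}\le\min(1,t),\qquad 2^JK\le K+2\sqrt{mK}.\tag{8}$$

For $x\in T$ and a block with $x_l\ne0$, define
$$j_l=\min\{k\ge1:|(\pi_kx)_l|\ge2\epsilon_k\},\qquad a_l=\epsilon_{j_l},\qquad y_l=(\pi_{j_l+J}x)_l.$$
If $x_l=0$, no $k$ satisfies the condition, and we put $j_l=\infty$, $a_l=0$ and $y_l=0$. The $k$-prefix of $x$ determines whether $j_l=k$.

Write $r=x-y$. We claim that
$$a_l\le|x_l|\le6a_l,\qquad \sum_la_l^2\le1,\qquad |r_l|\le2^{-J}a_l,\qquad |y_l|\le7a_l.\tag{9}$$
For $x_l\ne0$, we have $|x_l|\ge2\epsilon_{j_l}-\epsilon_{j_l}=a_l$. If $j_l>1$, minimality gives $|x_l|\le3\epsilon_{j_l-1}=6a_l$. If $j_l=1$, then $|x_l|\le\rho=2a_l$. The remaining inequalities follow from $|x|\le1$ and $\|x-\pi_kx\|_\infty\le\epsilon_k$.

**Step 1: the remainder $r$.** Let $\Theta$ be the finite set of pairs $(x,b)$, where $x\in T$ and $b=(b_{li})\in\mathbb R^{L\times m}$ satisfies
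$$b_{li}\in2^{-J}a_l\mathbb Z,\qquad |b|\le2\sqrt K.$$
If $Ar\ne0$, round each coordinate of $\sqrt K\,Ar/|Ar|$ away from zero to this lattice. Coordinates with $a_l=0$ are already zero. The squared rounding error is at most $m4^{-J}\sum_la_l^2\le K$, so the rounded vector is an admissible $b$. Hence
$$\sqrt K\max_{x\in T}|Ar|\le\max_{(x,b)\in\Theta}\sum_{l,i}\langle b_{li}r_l,\xi_{li}\rangle.\tag{10}$$

Define a code on $\Theta$. Its $k$-th letter consists of $\pi_kx$ and the integers $n_{li}=b_{li}/\epsilon_k$ for those $(l,i)$ with $j_l+J=k$. Its $k$-th length is $\ell_k(x)+\sum(1+n_{li}^2)$, where the sum is over the same pairs.

This set of pairs is determined by $\pi_1x,\dots,\pi_kx$, and $\sum_{n\in\mathbb Z}e^{-1-n^2}<1$. So we have defined a code. The additional cost is at most
$$\sum_{l,i}\big(4^{-J}a_l^2+b_{li}^2\big)\le5K.$$

Take independent standard Gaussians $h_{li}\in H_l$. Apply Lemma 6 with $S_k=\{(l,i):j_l+J=k\}$, coefficients $b_{li}$, centers $y_l$ and $R=2\sqrt K$. This gives
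$$\mathbb E\max_\Theta\sum_{l,i}\langle b_{li}r_l,h_{li}\rangle\lesssim K.$$
By (F2), the set of vectors $(b_{li}r_l)_{l,i}$ has $\gamma_2\lesssim K$. It contains $0$ and has radius at most $2\rho\sqrt K$.

The concatenation of the $\xi_{li}$ is a subgaussian vector. By (10) and (F3) with $d_1=0$, with probability at least $1-e^{-u}$,
$$\max_{x\in T}|Ar|\lesssim\sqrt K+\rho\sqrt u\lesssim t\sqrt m.\tag{11}$$

**Step 2: increments of the main part.** Put $X_x=|Ay|^2-m|y|^2$, so that $X_0=0$. Let $(e_j)$ be the standard basis of $\ell_2$. Define
$$F_l(x)=a_l\,y_l\otimes e_{j_l}\in H_l\otimes\ell_2,$$
with $F_l(x)=0$ when $x_l=0$. Set
$$d_2(x,x')^2=\sum_l|F_l(x)-F_l(x')|^2,\qquad d_\infty(x,x')=\max_l|F_l(x)-F_l(x')|.$$
Primes will denote quantities attached to $x'$. We have
$$\big\|\langle\xi_{li},y_l\rangle^2-\langle\xi_{li},y'_l\rangle^2\big\|_{\psi_1}\le14\tau^2|F_l(x)-F_l(x')|.$$
To see this when $j_l=j_l'$, bound the left side by $\tau^2|y_l+y_l'||y_l-y_l'|$ and use (9). When $j_l\ne j_l'$, bound it by $\tau^2(|y_l|^2+|y_l'|^2)$, and use (9) and the orthogonality of $F_l(x)$ and $F_l(x')$.

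Bernstein's inequality now shows that $X$ satisfies the hypothesis of (F3), with pseudometrics $C\tau^2\sqrt m\,d_2$ and $C\tau^2d_\infty$. Since $|F_l(x)|\le7a_l^2$,
$$\operatorname{diam}(T,d_2)\le14\rho,\qquad\operatorname{diam}(T,d_\infty)\le14\rho^2.$$

**Step 3: $\gamma_2(T,d_2)\lesssim\sqrt K$.** Let $h_{l,j}$ be independent standard Gaussians in $H_l$. By (F2), with sums over the blocks where $x_l\neq0$,
$$\gamma_2(T,d_2)\lesssim\mathbb E\max_x\sum_la_l\langle y_l,h_{l,j_l}\rangle
\le\mathbb E\max_x\sum_la_l\langle x_l,h_{l,j_l}\rangle+\mathbb E\max_x\sum_l(-a_l)\langle x_l-y_l,h_{l,j_l}\rangle.$$
Both terms are $\lesssim\sqrt K$ by Lemma 6, with $\Theta=T$ and $R=1$. For the first, use $S_k=\{(l,j_l):j_l=k\}$ and centers $0$. For the second, use $S_k=\{(l,j_l):j_l+J=k\}$ and centers $y_l$. Assumption 1 holds by construction, and assumptions 2 and 3 follow from (9).

**Step 4: $\gamma_1(T,d_\infty)\lesssim2^JK$.** Suppose that $x$ and $x'$ have the same $k$-prefix, where $k\ge0$. We claim that
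$$d_\infty(x,x')\le4\cdot2^J\epsilon_k^2.\tag{12}$$
For each block there are three cases.

- If $j_l+J\le k$, then $F_l(x)=F_l(x')$.
- If $j_l\le k<j_l+J$, then $j_l'=j_l$ and $a_l\le2^J\epsilon_k$. Also $|y_l-y_l'|\le|r_l|+|x_l-x_l'|+|r_l'|\le4\epsilon_k$.
- If $j_l>k$, then $j_l'>k$, and both $|F_l(x)|$ and $|F_l(x')|$ are at most $7\epsilon_k^2/4$.

This proves (12).

Let $T_n$ consist of $0$ and one representative of each nonempty prefix with $\bar\ell\le2^{n-1}$. Then $T_0=\{0\}$. For $n\ge1$, (3) gives $|T_n|\le1+e^{2^{n-1}}\le2^{2^n}$.

Fix $x$, and let $k(n)$ be the largest $k\ge0$ with $\bar\ell_k(x)\le2^{n-1}$. If $k(n)=k$, then $2^n<2\bar\ell_{k+1}(x)$. Thus $\sum_{n:k(n)=k}2^n\le4\bar\ell_{k+1}(x)$. By (12) and (3),
$$\sum_{n\ge0}2^nd_\infty(x,T_n)\le16\cdot2^J\sum_{k\ge0}\epsilon_k^2\bar\ell_{k+1}(x)\lesssim2^JK.$$

**Step 5: conclusion.** By (F3), Steps 2–4 and (8), with probability at least $1-e^{-u}$,
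$$\max_x|X_x|\lesssim\sqrt{mK}+K+\rho\sqrt{mu}+\rho^2u\lesssim m(t+t^2).\tag{13}$$
Suppose that (11) and (13) both hold. By (8) and (9), $|r|\le\min(1,t)$. Hence $|y|\le2$, and (13) gives $|Ay|\lesssim\sqrt m(1+t)$. Every term on the right side of
$$\frac{|Ax|^2}m-|x|^2=\frac{X_x}m+\frac{2\langle Ay,Ar\rangle+|Ar|^2}m-2\langle y,r\rangle-|r|^2$$
is therefore $\lesssim t+t^2$ in absolute value. ∎

## 4. Proof of Theorem 1

Since $A$ is real,
$$|A\Psi x|^2=|A\operatorname{Re}(\Psi x)|^2+|A\operatorname{Im}(\Psi x)|^2.$$
Let $B:\mathbb C^D\cong\mathbb R^{2D}\to\mathcal H$ be either of the real-linear maps $x\mapsto\operatorname{Re}(\Psi x)$ and $x\mapsto\operatorname{Im}(\Psi x)$. Then $\|B\|_{\rm op}\le1$, and its blocks satisfy $\|B_{li}\|_{\rm op}\le\kappa$ and $\|B_{li}\|_F\le\kappa_F$.

Let $T$ be the image under $B$ of the vectors of norm at most one that are supported on at most $s$ groups. Then $T$ lies in the unit ball. By Cauchy–Schwarz, $\|\cdot\|_\infty\le\rho:=\min(1,\sqrt\sigma)$ on $T$. Also $\rho^2\le K_s$.

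We construct a $CK_s$-potential for $T$. For $z\in\mathcal H$, let $w_i=w_i(z)$ be the component of $B^{\mathsf T}z$ in group $i$. Then
$$\varphi(z):=\sup_{x\in T}\langle z,x\rangle=\max_{|S|=s}\Big(\sum_{i\in S}|w_i|^2\Big)^{1/2}.$$

**A majorant satisfying (U2).** Put $\lambda=\sqrt s/\sigma$ and $b=\sqrt s\,\kappa_F^2$. Define
$$f_i(z)=\lambda\sqrt{b^2+|w_i|^2},\qquad U_1(z)=\sigma\log\Big(e+\frac1s\sum_{i=1}^Ge^{f_i(z)}\Big).$$
This function is smooth, convex and Lipschitz. Moreover,
$$U_1(0)\le s\kappa_F^2+\sigma\log(e+G/s).$$

The function $v\mapsto\log^2(e+v)$ is concave on $[0,\infty)$. So for $|S|=s$,
$$\frac{\lambda^2}s\sum_{i\in S}|w_i|^2\le\frac1s\sum_{i\in S}\log^2(e+e^{f_i})\le\log^2\Big(e+\frac1s\sum_{i\in S}e^{f_i}\Big).$$
Hence $U_1\ge\varphi$.

Let $\nabla_l$ and $\Delta_l$ be the gradient and Laplacian in the variables of $H_l$. The function $w\mapsto\sqrt{b^2+|w|^2}$ is 1-Lipschitz and has Hessian at most $I/b$. Thus $|\nabla_lf_i|\le\lambda\kappa$ and $\Delta_lf_i\le\lambda\kappa_F^2/b$. Differentiating $U_1$ twice and dropping a nonpositive term gives
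$$\Delta_lU_1\le\sigma\max_i\big(\Delta_lf_i+|\nabla_lf_i|^2\big)\le\sigma\big(\lambda\kappa_F^2/b+\lambda^2\kappa^2\big)=2.$$
By the heat equation, for $h$ standard Gaussian in $H_l$,
$$\mathbb EU_1(z+ah)-U_1(z)=\frac12\int_0^{a^2}\mathbb E\,\Delta_lU_1(z+\sqrt v\,h)\,dv\le a^2.$$

**A majorant satisfying (U3).** Put $p=2+\max(0,\log(1/\sigma))$ and
$$N(z)=s^{1/2-1/p}\Big(\sum_i|w_i|^p\Big)^{1/p}.$$
By Hölder's inequality, $N\ge\varphi$. For $v\in H_l$ we have $|w_i(v)|\le\kappa|v|$ and $\sum_i|w_i(v)|^2\le|v|^2$. Therefore $N(v)^2\le\sigma^{1-2/p}|v|^2$.

Define
$$\beta=\tfrac12\Lambda(p-1)\sigma^{1-2/p},\qquad U_2(z)=\beta+\frac{N(z)^2}{4\beta}.$$
Then $U_2$ is convex and $U_2\ge N\ge\varphi$. By (F4), for $v\in H_l$,
$$U_2(z+v)+U_2(z-v)-2U_2(z)\le\frac{(p-1)N(v)^2}{2\beta}\le\frac{|v|^2}\Lambda.$$
If $\sigma\ge1$, then $\beta=\Lambda/2$. If $\sigma<1$, then $\sigma^{-2/p}\le e^2$. In both cases,
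$$U_2(0)=\beta\lesssim\Lambda\sigma\log(1+1/\sigma).$$

**Combining the two.** Let
$$U(z)=\inf_{z'\in\mathcal H}\{U_1(z-z')+U_2(z')\}.$$
Since $\varphi$ is subadditive, $U\ge\varphi\ge0$. The function $U$ is convex, and it is Lipschitz because $U_1$ is. Also $U(0)\le U_1(0)+U_2(0)\le CK_s$.

For every $z'$,
$$U(z+ah)\le U_1(z-z'+ah)+U_2(z'),\qquad U(z\pm v)\le U_1(z-z')+U_2(z'\pm v).$$
Apply the inequalities proved for $U_1$ and $U_2$, and then take the infimum over $z'$. This gives (U2) and (U3) for $U$.

Finally, apply Theorem 4 to both choices of $B$, with $K=CK_s$ and $u=\log(4/\eta)$. With probability at least $1-\eta$ we get $\delta_s\lesssim t+t^2$, where
$$t^2\lesssim\frac{K_s+\min(1,\sigma)\log(1/\eta)}m.$$
If the constant in (2) is large enough, then $\delta_s\le\delta$. ∎

## 5. Proof of Theorem 2

Write $P=2^n$ and $d=qg_0$. Let $W_P$ be the normalized Walsh–Hadamard matrix indexed by $\mathbb F_2^n$. Take
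$$\Psi=\mathrm{Id}_{L/P}\otimes W_P\otimes \mathrm{Id}_d.$$
Blocks are indexed by $l=(\iota,v)\in[L/P]\times\mathbb F_2^n$. Columns are indexed by $[L/P]\times\mathbb F_2^n\times[d]$.

Split $[d]$ into $q$ intervals $Q$ of length $g_0$. The groups are the sets $[L/P]\times\{\alpha\}\times Q$, for $\alpha\in\mathbb F_2^n$. Each $\Psi_{li}$ has exactly $g_0$ nonzero columns, which are orthogonal and have norm $P^{-1/2}$. So $G$, $\kappa$ and $\kappa_F$ have the stated values.

By rotation invariance, replacing $\mathrm{Id}_d$ by any orthogonal matrix changes neither these parameters nor the law of $\delta_s$. Choosing $W_d$ gives the assertion about the Walsh–Hadamard basis.

We first bound $\mathbb E\delta_s$ from below.

**The first two terms of $K_s$.** Let $x'$ be the coordinate vector with index $(1,0,1)$. Put
$$G'=(q-1)P\ge G/2,\qquad s'=\min(s-1,G')\ge s/2.$$
Let $T'$ be the set of real unit vectors that are supported in $\{1\}\times\mathbb F_2^n\times\{g_0+1,\dots,d\}$ and meet at most $s'$ groups.

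For $x\in T'$, both $(x\pm x')/\sqrt2$ are unit vectors supported on at most $s$ groups. Polarization gives
$$\delta_s\ge\frac1m\langle A\Psi x',A\Psi x\rangle=\frac1{m\sqrt P}\sum_{l\in\{1\}\times\mathbb F_2^n}\big\langle\Phi_l^{\mathsf T}\Phi_le_1,(\Psi x)_l\big\rangle.$$
Here $(\Psi x)_l\perp e_1$. The projection of $\Phi_l^{\mathsf T}\Phi_le_1$ onto $e_1^\perp$ has the law of $|\Phi_le_1|\,h_l$, where $h_l$ is standard Gaussian in $e_1^\perp$ and independent of $\Phi_le_1$.

We have $\mathbb E|\Phi_le_1|\gtrsim\sqrt m$. Jensen's inequality in these scalar factors, and the fact that $\Psi$ is an isometry, give
$$\mathbb E\delta_s\gtrsim\frac1{\sqrt{mP}}\,\mathbb E\sup_{x\in T'}\langle h,x\rangle.$$
Using $s'$ fixed groups shows that the last expectation is $\gtrsim\sqrt{s'g_0}$. Alternatively, form $s'$ disjoint batches of $\lfloor G'/s'\rfloor$ groups, and choose in each batch the available coordinate where $h$ is largest in absolute value. This shows that the expectation is $\gtrsim\sqrt{s'\log(eG'/s')}$. Therefore
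$$\mathbb E\delta_s\gtrsim\sqrt{\frac{s\kappa_F^2+\sigma\log(eG/s)}m}.\tag{14}$$

**The third term.** Let $2^k$ be the largest power of two not exceeding $\min(s,P)$, and put $r=n-k$. Consider the sets of blocks $V=\{\iota\}\times\Gamma$, where $\Gamma\subset\mathbb F_2^n$ is the graph of an affine map $\mathbb F_2^r\to\mathbb F_2^k$. There are
$$N=(L/P)\,2^{k(r+1)}$$
such sets. Each has $2^r$ elements, and any two have a symmetric difference of size at least $2^r$.

Given $V$, let $y_l=2^{-r/2}e_1$ for $l\in V$, and let $y_l=0$ otherwise. The Walsh transform of the indicator of $\Gamma$ has $2^k\le s$ nonzero entries. So $\Psi^{\mathsf T}y$ is a unit vector supported on at most $s$ groups. It follows that
$$\delta_s\ge\max_V\Big|\,b\sum_{l\in V}\sum_{i=1}^m\zeta_{li}\Big|,\qquad b=\frac1{m2^r},\quad\zeta_{li}=(\Phi_l)_{i1}^2-1.$$

The $\zeta_{li}$ are independent, identically distributed and centered. By symmetrization and Jensen's inequality, the expectation of this maximum is at least $\frac12\mathbb E|\zeta_{11}|$ times the same expectation with random signs in place of the $\zeta_{li}$. The coefficient vectors have entries at most $b$ and pairwise distances at least $\sqrt b$. By (F5),
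$$\mathbb E\delta_s\gtrsim\min\Big\{1,\sqrt{2^{-r}\log N/m}\Big\}.\tag{15}$$

There are two cases.

- If $s\ge P$, then $r=0$ and $N=L$. The third term of $K_s$ is at most $1+\log L\le s\kappa_F^2+\log N$.
- If $\sqrt L\le s<P$, then $\sigma/2<2^{-r}\le\sigma$, so $r+1\ge\log(1+1/\sigma)$. Also $k\ge1$ and $L<4^{k+1}$, so $k\gtrsim\log(eL)$. Hence the third term of $K_s$ is $\lesssim2^{-r}\log N$.

In both cases, (14) and (15) give $\mathbb E\delta_s\gtrsim\min\{1,\sqrt{K_s/m}\}$.

Finally, $\delta_s$ is a seminorm of a vector-valued Gaussian chaos of degree two. Hence $\mathbb E\delta_s^2\lesssim(\mathbb E\delta_s)^2$ [LT, Section 3.2]. The Paley–Zygmund inequality completes the proof. ∎

## 6. Proof of Corollary 3

When $\kappa^2=1/L$, we have $\kappa_F^2\le g/L$ and $\sigma=s/L$. Part (a) follows from (2), because the third term of $K_s$ is at most $\log(eL)$.

For (b), put $R=M/s$. Since $L\le M$, condition (2) holds if
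$$R\ge C\delta^{-2}\big[g+\log(eG/s)+\log(1+R)\log(esR)+\log(1/\eta)\big].$$
For any $c'>0$, we have $\log(1+R)\log(esR)\le c'R$ once $R\ge C(c')\log s\log\log s$. This proves sufficiency.

For necessity, let $m=1$, so that $L=M$. If $s<\sqrt L$, then $R>s$ and there is nothing to prove. Otherwise Theorem 2 forces $K_s\lesssim1$, and hence $R\gtrsim1+\log(1+R)\log s$. This gives first $R\gtrsim\log s$, and then $R\gtrsim\log s\log\log s$. ∎

## 7. What is not settled

For $2\le s<\min(\kappa^{-2},\sqrt L)$, estimates (14) and (15) still hold, with $N\ge L$. In that range our upper and lower bounds on $m$ may differ by a factor of order $\log(1+1/\sigma)$.

Our proof uses the independence of the blocks. It does not address the second model of [KBM], in which all blocks are equal.
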